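\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\jj}{\mathsf j}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Exact reduction of topologically massive nonabelian BF models\\ in six and more space-time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mass generation in the $D$-dimensional nonabelian BF model has been inferred from the linearized field equations. We determine the nonlinear content of the model for every $D\ge 6$ and every compact simple group $G$ of rank at least two, wherever the field strength of the $(D-2)$-form takes values in a certain open dense set. There the model is equivalent to a Skyrme model with target $G$, its Lie algebra, or $G^{\CC}/G$. It propagates $\dim G$ massless scalars and no massive vector. The same holds after adding a Freedman--Townsend vertex, except at the one value of its coupling that gives massive Yang--Mills theory. The proof rests on a rigidity property of the Lie bracket, for which the bounds on the dimension and on the rank are both sharp.
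\end{abstract}

\noindent PACS: 11.15.-q, 11.10.Kk, 11.10.Lm

\medskip
\noindent Keywords: topological mass generation; nonabelian gauge theories; antisymmetric tensor gauge fields; arbitrary space-time dimensions; Skyrme model.

\bigskip

An antisymmetric tensor $B$ coupled to an abelian gauge field through $B\wedge F$ makes that field massive and leaves no Higgs particle \cite{abelian}. For a nonabelian group, the kinetic term of $B$ breaks the tensor gauge symmetry. In four dimensions Lahiri, and Hwang and Lee \cite{HL}, restored it with an auxiliary vector field, a device that goes back to Thierry-Mieg and Baulieu \cite{TB}. Landim and Almeida \cite{LA} carried the construction to arbitrary dimension $D$. They obtained its BRST and anti-BRST transformations, and read off the mass from the linearized equations.

The nonlinear terms have been examined mainly in four dimensions. Henneaux \emph{et al.} \cite{nogo} proved that the abelian model has no consistent, power-counting renormalizable nonabelian deformation. They left open whether the model with the auxiliary field can be quantized in a meaningful way. The canonical analysis of Harikumar, Lahiri and Sivakumar \cite{HLS} assigns to it the degrees of freedom of a massive vector. A different model, due to Freedman and Townsend \cite{FT}, is known to be locally equivalent to massive Yang--Mills theory; see \cite{SS} for dualities of this kind in arbitrary dimension. Deguchi \cite{Deg} wrote a four-dimensional family of Lagrangians that contains both models. We know of no determination of the nonlinear content of the model of \cite{LA} above four dimensions.

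In this letter we give one for $D\ge6$. We solve the nonlinear constraint of the model for generic values of the field strength, and show that the remaining equations are exactly those of a massless Skyrme field. The analysis covers the whole family with a Freedman--Townsend coupling, and so identifies the only member in which the mass mechanism works for such fields.

Let $G$ be a compact simple group with Lie algebra $\g$, of dimension $N$, and positive invariant product $\langle\,,\rangle$. For a semisimple group the action splits into simple factors. The fields of \cite{LA} are a connection $A$, a $(D-2)$-form $B$ and an auxiliary $(D-3)$-form $V$, on a space-time of signature $(-+\dots+)$. With both kinetic terms given the sign of positive energy, the action is
\begin{equation}\label{S}
S=\int\Big(-\tfrac12\langle{\cal H}\wedge*{\cal H}\rangle+m\langle B\wedge F\rangle-\tfrac12\langle F\wedge*F\rangle\Big),\qquad {\cal H}=d_AB+[F,V],
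\end{equation}
where $m\neq0$. Up to a total derivative, $B$ and $V$ enter only through $\cB=B+d_AV$, since ${\cal H}=d_A\cB$. For a $\g$-valued one-form $h$ we write $h^2=\frac12[h,h]$. Its components are $[h_\mu,h_\nu]$, and $[h,h^2]=0$ by the Jacobi identity. Consider the first order Lagrangian
\begin{equation}\label{L}
{\cal L}={\cal L}_0(A,h)+\langle\cB\wedge C\rangle,\qquad C=d_Ah+mF+\lambda h^2,
\end{equation}
\begin{equation}\label{L0}
{\cal L}_0=-\tfrac12\langle h\wedge*h\rangle-\tfrac12\langle F\wedge*F\rangle .
\end{equation}
For $\lambda=0$ the equation of $h$ is $*h={\cal H}$, and eliminating $h$ returns (\ref{S}). The parameter $\lambda$ is the Freedman--Townsend coupling.

The equation of $\cB$ is $C=0$. Its covariant derivative gives
\begin{equation}\label{con}
(1-\lambda m)\,[h,F]=0 .
\end{equation}
The auxiliary field does not remove this constraint, which is its own equation of motion. We therefore study, at a single point, the space
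\begin{equation}
K(h)=\{\,T\in\Lambda^2(\RR^D)^*\otimes\g:\ [h,T]=0\,\}.
\end{equation}
It contains $h^2$. We call $h$ \emph{regular} if $\dim K(h)=1$, that is, if the linear map $T\mapsto[h,T]$ has rank $\binom D2N-1$. Our first result is the following.

\medskip
\noindent\textbf{(A)} \emph{If $D\ge6$ and $\g$ has rank at least two, every $h$ outside a proper algebraic subset of $(\RR^D)^*\otimes\g$ is regular. If $3\le D\le5$, or if $\g=su(2)$, no $h$ is regular.}
\medskip

We begin with three consequences of regularity, valid over $\RR$ or $\CC$ for $D\ge3$.

(R1) \emph{The map $[h,\cdot\,]$ is injective on one-forms and on zero-forms.} A nonzero one-form $S$ in the kernel would put $\xi\wedge S$ in $K(h)$ for every covector $\xi$, and these span at least $D-1$ dimensions. A zero-form $x$ in the kernel gives the one-form $\xi\otimes x$.

(R2) \emph{For every covector $\xi\ne0$ we have $\xi\wedge h^2\neq0$.} Otherwise the elements of $h(\ker\xi)$ commute with each other, and hence with some $x\ne0$. Then $\xi\wedge\eta\otimes x$ lies in $K(h)$ for every $\eta$. In particular $h^2\neq0$, so $h^2$ spans $K(h)$.

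(R3) \emph{If the restriction of $h$ to a subspace $W_0$ of dimension at least three is regular, so is $h$.} Subtract a multiple of $h^2$ from $T\in K(h)$ so that $T$ vanishes on $W_0$. The components of $[h,T]=0$ with two arguments in $W_0$ give $T(W_0,\cdot)=0$, by (R1). Those with one argument in $W_0$ then give $T=0$, again by (R1).

The second half of (A) is short. For $D=3,4$, counting equations gives $\dim K(h)\ge2N$. For $D=5$, $K(h)$ is the radical of the antisymmetric form $\langle h\wedge[T,T']\rangle$ on a space of dimension $10N$, so its dimension is even. For $su(2)$ or $sl_2$ and surjective $h$ we have
\begin{equation}\label{su2}
K(h)=\{\,Lh^2:\ L=L^t\in{\rm End}\,\g\,\}.
\end{equation}
Indeed, in three dimensions every two-form is $Lh^2$, and $[h,Lh^2]=0$ says that $L$ is symmetric. Moreover $[h,Sh]=({\rm tr}S-S^t)h^2$, so the injectivity in (R1) holds. The argument of (R3) then extends (\ref{su2}) to all $D\geq3$. By semicontinuity $\dim K(h)\ge6$ for every $h$.

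We turn to the first half. Since $h^2\ne0$ generically, regularity means that the rank is as large as it can be, which is a Zariski open condition. By (R3) it is enough to find one regular $h$ with complex coefficients in $D=6$. Let $W=\CC^6$ and $\Lambda^p=\Lambda^pW^*$. We shall often use the following bound for linear maps $M_0,M_1$ and generic $\varepsilon$:
\begin{equation}\label{pert}
\dim\ker(M_0+\varepsilon M_1)\le\dim\{x\in\ker M_0:\ M_1x\in{\rm im}\,M_0\}.
\end{equation}
To prove it, apply $M_0+\varepsilon M_1$ to $\varepsilon^{-1}x+y$, with $x\in\ker M_0$ and $y$ in a fixed complement. The result is $M_1x+M_0y+\varepsilon M_1y$, and the dimension of the kernel is upper semicontinuous at $\varepsilon=0$.

\emph{Step 1: $\g=su(3)$.} Let $h$ identify $\RR^6$ with the orthogonal complement $\mathfrak m$ of a Cartan subalgebra $\mathfrak t$, and let $T\in K(h)$. The tensor $\langle T(x,y),[z,w]\rangle$ on $\mathfrak m$ is antisymmetric in each pair and obeys the first Bianchi identity. It is therefore symmetric under exchange of the pairs. Since $[\mathfrak m,\mathfrak m]=\g$, it follows that $T(x,y)=L[x,y]$ for a symmetric $L\in{\rm End}\,\g$.

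Let $\theta$ be the Maurer--Cartan form. The four-form $\Omega=\langle L\theta^2\wedge\theta^2\rangle$ on $\g$ is closed, because $\theta^2=-d\theta$. Its values are
\[
\Omega(x,y,z,w)=2\sum_{{\rm cyc}(x,y,z)}\big\langle[L[x,y],z],w\big\rangle ,
\]
so it vanishes when three arguments lie in $\mathfrak m$. Hence $\Omega=\nu^1\wedge\nu^2\wedge\beta$, where $\beta\in\Lambda^2\mathfrak m^*$ and $\nu^1,\nu^2$ is a basis of $\mathfrak t^*$. We choose $\nu^1$ off the walls of the Weyl chambers, so that $d\nu^1$ is a symplectic form on $\mathfrak m$. The terms of $d\Omega=0$ linear in $\nu^2$ and free of $\nu^1$ give $d\nu^1\wedge\beta=0$. In six dimensions multiplication by a symplectic form is injective on two-forms, so $\Omega=0$.

Thus ${\rm ad}\,L[x,y]$ is an algebraic curvature tensor on all of $\g$. We now use Simons' theorem \cite{Simons}: if a compact connected group acts orthogonally and irreducibly, and not transitively on the unit sphere, then every algebraic curvature tensor with values in its Lie algebra is invariant. This applies to the adjoint action of $SU(3)$. So $L$ is a scalar, and $h$ is regular.

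\emph{Step 2: two properties of modules.} Let $E$ be a module over a complex Lie algebra $\mathfrak k$. For $h\in\Lambda^1\otimes\mathfrak k$, write $hT$ for the wedge product combined with the action on $E$. We say that $E$ has
\begin{itemize}
\item property I if $T\mapsto hT$ is injective on $\Lambda^2\otimes E$ for some $h$;
\item property II if $(T,\tau)\mapsto hT+v\wedge\tau$ is injective on $(\Lambda^2\otimes E)\oplus\Lambda^2$ for some $h$ and some $v\in\Lambda^1\otimes E$.
\end{itemize}
Either injectivity then holds for generic $h$ and $v$. Consequently I passes to direct sums and summands, II implies I, and II survives the addition of a summand with I. Both are unaffected by automorphisms of $\mathfrak k$, and both may be checked after restriction to a subalgebra.

We claim that \emph{$\CC^n\oplus\CC^{n*}$ has property II for $gl_n$ with $n\ge3$, and for $sl_n$ with $n\geq4$.} Write $W^*=\Gamma\oplus{\rm span}(\xi,\eta,\zeta)$ with $\dim\Gamma=3$. Choose $\gamma_i\in\Gamma$, $i\in\mathbb Z_n$, with any three independent. For $n\ge4$ they can be rescaled to have sum zero. Take
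\[
h_{ii}=\gamma_i,\qquad h_{i,i+1}=\varepsilon\xi,\qquad h_{i,i-1}=\varepsilon\eta,\qquad v_i=\varepsilon\zeta,\qquad \bar v_i=-\varepsilon(\xi+c_i\eta),
\]
where the $c_i$ are distinct numbers and bars refer to $\CC^{n*}$. At $\varepsilon=0$ the kernel consists of $T_i=\gamma_i\wedge\sigma_i$, $\bar T_i=\gamma_i\wedge\bar\sigma_i$ and arbitrary $\tau$. The conditions in (\ref{pert}) are, modulo $\gamma_i$,
\begin{align}
\xi\wedge\gamma_{i+1}\wedge\sigma_{i+1}+\eta\wedge\gamma_{i-1}\wedge\sigma_{i-1}+\zeta\wedge\tau&\equiv0,\label{c1}\\
\eta\wedge\gamma_{i+1}\wedge\bar\sigma_{i+1}+\xi\wedge\gamma_{i-1}\wedge\bar\sigma_{i-1}+(\xi+c_i\eta)\wedge\tau&\equiv0.\label{c2}
\end{align}
Expand
\[
\tau=\pi+\xi\wedge p_1+\eta\wedge p_2+t\,\xi\wedge\eta+\zeta\wedge(p_3+r\xi+s\eta),\qquad \pi\in\Lambda^2\Gamma,\quad p_a\in\Gamma .
\]
Note that no nonzero vector lies in all the planes $\Gamma_i={\rm span}(\gamma_i,\gamma_{i+1})$. The coefficient of $\zeta$ in (\ref{c1}) gives $t=0$, $\pi\wedge\gamma_i=0$, $p_1\in\Gamma_i$ and $p_2\in\Gamma_{i-1}$ for all $i$. So $\pi=p_1=p_2=0$. The coefficient of $\zeta$ in (\ref{c2}) gives $p_3\in\Gamma_{i-1}$ and $s=c_ir$ for all $i$. Hence $\tau=0$.

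The two remaining terms of (\ref{c1}) vanish separately. The first has degree at least two in $\xi,\gamma_{i+1}$, and the second has degree at most one. Therefore
\[
\sigma_i\in{\rm span}(\gamma_{i-1},\gamma_i,\xi)\cap{\rm span}(\gamma_{i+1},\gamma_i,\eta)={\rm span}(\gamma_i),
\]
so $T_i=0$. Likewise $\bar T_i=0$, and the claim follows.

Next, \emph{$\CC^3$ has property I for $sl_3$.} Take $h$ with zero diagonal, its six other entries being a basis of $W^*$. Let $R_i$ be the span of row $i$, and let $\{i,j,k\}=\{1,2,3\}$. The equations $h_{ij}\wedge T_j+h_{ik}\wedge T_k=0$ place $T_j$ in the ideals generated by $R_i$ and by $R_k$. So $T_j\in R_i\wedge R_k$. The two terms of each equation then have different multidegrees and vanish separately, which leaves $T_j=t_j\,h_{ij}\wedge h_{kj}$. Now perturb $h$ by the diagonal matrix $\gamma\,{\rm diag}(1,1,-2)$, with $\gamma=h_{12}+h_{23}+h_{31}$. The condition in (\ref{pert}) requires $t_j\,\gamma\wedge h_{ij}\wedge h_{kj}$ to lie in the ideal of $R_j$. Since $\gamma$ contains $h_{ik}$ or $h_{ki}$, we get $t_j=0$.

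It follows that $\Lambda^p\CC^n$ has property I for $sl_n$ whenever $n\ge3$ and $0<p<n$. The cases $p=1,n-1$ have just been proved. The others follow by induction from the restriction $\Lambda^p\CC^n=\Lambda^p\CC^{n-1}\oplus\Lambda^{p-1}\CC^{n-1}$.

\emph{Step 3: all types but the symplectic one.} Suppose that $\g=\mathfrak k\oplus E$ as a module over a simple subalgebra $\mathfrak k$ for which (A) is known. If $E$ has property I, then a generic $h\in\Lambda^1\otimes\mathfrak k$ is regular in $\g$.

Suppose instead that $\g=(\mathfrak k\oplus\CC z)\oplus E$, where $z$ commutes with $\mathfrak k$ and acts invertibly on $E$, and $E$ has property II for $\mathfrak k\oplus\CC z$. For generic $h\in\Lambda^1\otimes(\mathfrak k\oplus\CC z)$, the space $K(h)$ consists of the forms $c\,h^2+\tau\otimes z$. Perturb $h$ by a generic $v\in\Lambda^1\otimes E$. The term $[v,h^2]=-[h,[h,v]]$ lies in the image of $[h,\cdot\,]$. The term $[v,\tau\otimes z]=-[z,v]\wedge\tau$ lies in it only for $\tau=0$, by property II. So $h+\varepsilon v$ is regular by (\ref{pert}).

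Starting from $A_2$, these two moves cover the following algebras in turn.
\[
\begin{array}{llll}
\g&\text{subalgebra}&E&\text{property, checked on}\\ \hline
A_r\ (r\ge3)&A_{r-1}\oplus\CC&\CC^r\oplus\CC^{r*}&\text{II},\ gl_r\\
D_r\ (r\ge4)&D_{r-1}\oplus\CC&\CC^{2r-2}\oplus\CC^{2r-2}&\text{II},\ gl_{r-1}\subset D_{r-1}\\
E_6&D_5\oplus\CC&{\bf16}\oplus\overline{\bf16}&\text{II},\ sl_4=so_6\subset so_{10}\\
B_r\ (r\ge3)&D_r&\CC^{2r}&\text{I},\ sl_r\\
G_2&A_2&\CC^3\oplus\CC^{3*}&\text{I},\ sl_3\\
F_4&D_4&{\bf8}_v\oplus{\bf8}_s\oplus{\bf8}_c&\text{I},\ sl_4\text{ and triality}\\
E_7&A_7&\Lambda^4\CC^8&\text{I},\ sl_8\\
E_8&A_8&\Lambda^3\CC^9\oplus\Lambda^6\CC^9&\text{I},\ sl_9
\end{array}
\]
Here $D_3=A_3$. In the first three rows $E$ restricts to one, two and four copies of $\CC^n\oplus\CC^{n*}$ respectively.

\emph{Step 4: $C_r$ with $r\ge2$, including $B_2=C_2$.} Decompose
\[
sp_{2r}=\bigoplus_i\mathfrak s_i\oplus\bigoplus_{i<j}E_{ij},\qquad \mathfrak s_i=sl_2,\quad E_{ij}=\CC^2\otimes\CC^2 .
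\]
Choose $h=\sum h_i$, with $h_i\in\Lambda^1\otimes\mathfrak s_i$, so that every pair $(h_i,h_j)$ identifies $W$ with $\mathfrak s_i\oplus\mathfrak s_j$. It suffices to discuss the pair $(1,2)$.

First, $[h,\cdot\,]$ is injective on $\Lambda^2\otimes E_{12}$. Split $T=T^{20}+T^{11}+T^{02}$ by degree in the two factors. The equations are
\[
h_1T^{20}=0,\quad h_2T^{20}+h_1T^{11}=0,\quad h_2T^{11}+h_1T^{02}=0,\quad h_2T^{02}=0 .
\]
For a single $sl_2$ acting on $\CC^2$, multiplication by $h_i$ is equivariant. By the Pauli matrix algebra it is injective on zero-forms, bijective from one-forms to two-forms, and has the spin $\frac32$ part as its kernel on two-forms. The first two equations thus give $T^{11}$ the spins $(\frac32,\frac12)$, while the last two give it the spins $(\frac12,\frac32)$. So $T^{11}=0$, and then $T=0$. By (\ref{su2}), $K(h)$ consists of the forms $T=\sum L_ih_i^2$ with $L_i$ symmetric.

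Now perturb $h$ by one-forms with values in the $E_{ij}$, and let $v$ be the one in $E_{12}$. The condition in (\ref{pert}) says that $[v,L_1h_1^2+L_2h_2^2]$ has the form $hS$. If $w_1,w_2,w_3\in W$ annihilate a vector $e\in E_{12}$, the invariant pairing of $e$ with $(hS)(w_1,w_2,w_3)$ vanishes. Hence
\begin{equation}\label{obs}
\sum_{\rm cyc}\big\langle T(w_1,w_2)\,e,\ v(w_3)\big\rangle=0 .
\end{equation}
Let $\varpi$ be the symplectic form of $\CC^2$. For $0\neq x\in\CC^2$ put $n_x=\varpi(x,\cdot)x\in sl_2$, and choose $t_x\in sl_2$ with $t_xx=x$. Then $[t_x,n_x]=2n_x$. The vector $e=x\otimes y$ is annihilated by $(n_x,0)$, $(0,n_y)$ and $(t_x,-t_y)$, so (\ref{obs}) becomes
\[
\big\langle(L_1n_x)x\otimes y,\ v(0,n_y)\big\rangle+\big\langle x\otimes(L_2n_y)y,\ v(n_x,0)\big\rangle=0 .
\]
The binary quartic $q_i(x)={\rm tr}(n_xL_in_x)$ vanishes identically only if $L_i$ is a scalar. Its variation is $\delta q_i=4\varpi(\delta x,(L_in_x)x)$. The condition therefore reads
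\begin{equation}\label{quart}
\sum_{\alpha=0,1}a_\alpha(y)\,\partial_\alpha q_1(x)=\sum_{\alpha=0,1}b_\alpha(x)\,\partial_\alpha q_2(y),
\end{equation}
where the four cubics $a_\alpha,b_\alpha$ can be prescribed freely by the choice of $v$. Take
\[
a=(y_0^3+y_1^3,\ y_0^3-y_1^3),\qquad b=(x_0^3+x_1^3,\ x_0^3+2x_1^3).
\]
Then both derivatives of $q_1$ lie in ${\rm span}(x_0^3,x_1^3)$, so $q_1=c_0x_0^4+c_1x_1^4$. Similarly $q_2=c_0'y_0^4+c_1'y_1^4$. Comparing coefficients in (\ref{quart}) gives $c_0=c_0'=c_1'=c_1$ and $-c_1=2c_1'$, so all four vanish. Thus $L_1$ and $L_2$ are scalars for this $v$, and hence for generic $v$.

Finally take for $e$ the singlet of the diagonal $sl_2$, and for $w_1,w_2,w_3$ a basis of that subalgebra. Then (\ref{obs}) is $L_1-L_2$ times a nonzero linear function of $v$. For generic perturbations all the $L_i$ are therefore the same scalar, and (\ref{pert}) completes the proof of (A).

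We can now solve the constraint. From here on $\lambda m\ne1$, and all fields are smooth on a contractible open region $\cal U$ where $h$ is regular. By (\ref{con}), $F=fh^2$ for a function $f$. The equation $C=0$ then gives $d_Ah=-kh^2$, with $k=mf+\lambda$. So $d_A(h^2)=[d_Ah,h]=0$, and the Bianchi identity reduces to $df\wedge h^2=0$. By (R2), $f$ is a constant. Setting
\begin{equation}\label{om}
\omega=A+\tfrac k2h,\qquad \kappa=\tfrac14k^2-f,
\end{equation}
we obtain
\begin{equation}\label{cartan}
d_\omega h=0,\qquad F_\omega+\kappa h^2=0 .
\end{equation}
Conversely, for any real $f$, equations (\ref{om}) and (\ref{cartan}) imply $F=fh^2$ and $C=0$.

Introduce the Lie algebra $\g_\kappa=\g\oplus\jj\g$, where $\jj$ is a commuting symbol with $\jj^2=\kappa$. Equations (\ref{cartan}) say that ${\cal A}=\omega+\jj h$ is flat. Hence
\begin{equation}\label{flat}
\omega+\jj h=g^{-1}dg,\qquad g:{\cal U}\to G_\kappa,
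\end{equation}
where $G_\kappa$ is $G\times G$, $G\ltimes\g$ or $G^\CC$ according as $\kappa$ is positive, zero or negative. The map $g$ is unique up to a constant left factor, and gauge transformations multiply it on the right by $G$. The gauge invariant content of $(A,h)$ is thus the constant $f$ and a map $\phi=gG$ into the symmetric space
\[
{\cal X}_\kappa=G_\kappa/G=G,\quad \g\quad\text{or}\quad G^\CC/G .
\]
For $\kappa>0$ one may take $h=U^{-1}dU/2\sqrt\kappa$ with $U\in G$, and for $\kappa=0$ one may take $h=d\phi$. In the model (\ref{S}) we have $\kappa=\frac14f(m^2f-4)$, so all three cases occur. Substitution in (\ref{L0}) gives the Skyrme action \cite{Skyrme} on ${\cal X}_\kappa$,
\begin{equation}\label{Sk}
S_f[\phi]=-\int d^Dx\sqrt{|\det g_{\mu\nu}|}\,\Big(\tfrac12\langle h_\mu,h^\mu\rangle+\tfrac14f^2\big\langle[h_\mu,h_\nu],[h^\mu,h^\nu]\big\rangle\Big).
\end{equation}

It remains to impose the equations of $A$ and $h$. These overdetermine $\cB$, and could restrict $\phi$ beyond the Skyrme equation. We show that they do not.

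Let $\nabla=d+[{\cal A},\cdot\,]$, so that $\nabla^2=0$ and
\[
\nabla(X+\jj Y)=d_\omega X+\kappa[h,Y]+\jj\,(d_\omega Y+[h,X]).
\]
The form $(X+\jj Y,X'+\jj Y')=\langle X,Y'\rangle+\langle Y,X'\rangle$ is invariant and nondegenerate for every $\kappa$. For an arbitrary variation of $A$ and $h$ about (\ref{flat}),
\[
\delta C=d_\omega\sigma+[h,\rho],\qquad \sigma=\delta h+m\,\delta A,\qquad \rho=\delta A+\lambda\,\delta h-\tfrac k2\sigma .
\]
Put $\delta{\cal A}=\delta A+\frac k2\delta h+\jj\,\delta h$. Using $\lambda-k+\frac14mk^2=m\kappa$, one finds
\begin{equation}\label{u}
\rho+\jj\sigma=u\,\delta{\cal A},\qquad u=1-\tfrac{mk}2+m\jj .
\end{equation}
The constant $u$ is invertible, because $(1-\frac{mk}2)^2-m^2\kappa=1-\lambda m$. There is thus a unique $\g_\kappa$-valued $(D-1)$-form $J$ with $\delta{\cal L}_0=(J\wedge u\,\delta{\cal A})$ up to a total derivative. Also $\langle\cB\wedge\delta C\rangle=(\cB\wedge\nabla(u\,\delta{\cal A}))$. The equations of $A$ and $h$ therefore combine into
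\begin{equation}\label{eqB}
\nabla\cB=(-1)^DJ .
\end{equation}
On the other hand, a variation $\delta g=g\alpha$ gives $u\,\delta{\cal A}=\nabla(u\alpha)$, with $u\alpha$ arbitrary. So the Euler--Lagrange equation of (\ref{Sk}) is $\nabla J=0$, and it follows from (\ref{eqB}).

Conversely, let $\nabla J=0$. The Poincar\'e lemma gives $(D-2)$-forms $X,Y$ with $\nabla(X+\jj Y)=(-1)^DJ$. Since $\cB$ must take values in $\g$, we have to remove $Y$. Regularity supplies two pointwise facts about $\g$-valued $(D-3)$-forms, both obtained by transposition.
\begin{itemize}
\item By (R2), the map $\Psi\mapsto\langle h^2\wedge\Psi\rangle$ is onto the scalar $(D-1)$-forms.
\item Since $K(h)=\RR h^2$, the image of $\Phi\mapsto[h,\Phi]$ consists of all $(D-2)$-forms $Y'$ with $\langle h^2\wedge Y'\rangle=0$.
\end{itemize}
Both maps have constant rank, so they have smooth right inverses $r_1,r_2$ on their images. Write the top form $\langle h^2\wedge Y\rangle$ as $-d\mu$, and set $\Psi=r_1\mu$. Since $d_\omega(h^2)=0$, we have $\langle h^2\wedge(Y+d_\omega\Psi)\rangle=0$. We may then set $\Phi=-r_2(Y+d_\omega\Psi)$. The form
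\begin{equation}\label{lift}
\cB=X+\jj Y+\nabla(\Phi+\jj\Psi)
\end{equation}
has no $\jj$ component and solves (\ref{eqB}).

The freedom left in $\cB$ carries no local degree of freedom. Two solutions with the same $A$ and $h$ differ by a $\g$-valued form $Z$ with $\nabla Z=0$. Thus $Z=\nabla(\Phi+\jj\Psi)$ with $d_\omega\Psi+[h,\Phi]=0$. It follows that $\langle h^2\wedge\Psi\rangle$ is closed, say equal to $d\nu$. For a cutoff function $\chi$, define
\[
\Psi'=\chi\Psi+r_1(d\chi\wedge\nu),\qquad \Phi'=\chi\Phi-r_2\big(d_\omega\Psi'+\chi[h,\Phi]\big).
\]
Here $r_2$ can be applied because $\langle h^2\wedge\Psi'\rangle=d(\chi\nu)$ is closed. Then $Z'=\nabla(\Phi'+\jj\Psi')$ is $\g$-valued and $\nabla$-closed. It has compact support, and equals $Z$ on any open set where $\chi=1$. So on any compact set, the change from one solution to the other is effected by a compactly supported deformation through exact solutions. This is the usual meaning of a gauge mode. We have proved our main result.

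\medskip
\noindent\textbf{(B)} \emph{Let $\lambda m\ne1$; this includes the model (\ref{S}). Let $h$ be regular on a contractible region $\cal U$. The pair $(A,h)$ belongs to a solution of (\ref{L}) if and only if it has the form (\ref{om}), (\ref{flat}), for a real constant $f$ and a solution $\phi:{\cal U}\to{\cal X}_\kappa$ of the Skyrme model (\ref{Sk}). The field $\cB$ is then given by (\ref{lift}), and is locally unique up to gauge modes.}
\medskip

The form (\ref{L0}) of ${\cal L}_0$ was used only to write out (\ref{Sk}). So (B) holds for any local gauge invariant ${\cal L}_0(A,h)$, with $S_f$ replaced by $\int{\cal L}_0$ evaluated on (\ref{flat}). This action is always invariant under $G_\kappa$, which is transitive on ${\cal X}_\kappa$. No such modification of the Lagrangian can give $\phi$ a potential.

We now return to mass generation, in Minkowski space. The linearized equations of (\ref{L}) and (\ref{L0}) are the Proca equations
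\begin{equation}\label{proca}
(\partial^2-m^2)h=0,\qquad \partial^\mu h_\mu=0,
\end{equation}
with $(D-1)N$ massive polarizations. By (B), the regular solutions are instead described by $N$ massless scalars and one constant.

The difference is plainest for the model (\ref{S}) with $f=0$. Every $\g$-valued solution of $\partial^2\phi=0$ with regular gradient gives an exact solution with
\begin{equation}\label{ex}
A=0,\qquad {\cal H}=*d\phi,\qquad \partial^2{\cal H}=0 .
\end{equation}
Global examples are $\phi=c_\mu x^\mu+\psi$, with $c$ regular and $\psi$ any massless wave whose gradient is uniformly small enough. Their field strengths can be made arbitrarily weak by rescaling $\phi$. Linearization misses them because the equation of $A$ reads $[\cB,h]=(-1)^Dm\,{*h}$. This keeps $\cB$ at least of order $m$, however small $h$ is.

In the other direction, generic massive waves do not approximate any family of solutions. Let $h_1$ solve (\ref{proca}) with a smooth, compactly supported Fourier amplitude, and let it be regular at one point. By (A) this holds for an open dense set of amplitudes, since such waves can take any value at a point. Suppose that $h_1$ is the first order term of a smooth family of solutions starting from $A=h=\cB=0$.

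At second order (\ref{con}) gives $[h_1,dh_1]=0$. As before, $dh_1=c\,h_1^2$ near the regular point, with $c$ constant. The wave is analytic, so this holds everywhere. Now $h_1$ decays uniformly in time, while it and its first derivatives stay bounded in $L^2$. The Klein--Gordon energy of the components of $dh_1=c\,h_1^2$ therefore tends to zero. That energy is conserved, so $dh_1=0$. Then (\ref{proca}) gives $h_1=0$, a contradiction.

The excluded value $\lambda=1/m$ is the Freedman--Townsend model. There $C=mF_{A+h/m}$, and in the gauge $A+h/m=0$ the Lagrangian (\ref{L0}) becomes that of massive Yang--Mills theory \cite{FT}. Hence, under the hypotheses of the first half of (A), \emph{the regular solutions of the family (\ref{L}), (\ref{L0}) describe massive vector fields if and only if $\lambda m=1$.}

Result (B) also bears on the quantum action of \cite{LA}. The gauge transformations used there leave $\cB$ and $h$ invariant apart from adjoint rotations. By (R1), a rotation that fixes a regular $h$ is infinitesimally trivial. The modes $Z$ above are therefore not among these transformations, and the BRST complex of \cite{LA} has no ghosts for them. They are never absent: $Z=d\beta\wedge h^2$ is one for every scalar $(D-5)$-form $\beta$. This is a local relative of Lahiri's constant shift $B\to B+\alpha F$ in four dimensions \cite{Lah}.

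We should mention some related ideas, and the limits of our results. That the Yang--Mills term produces a Skyrme term when evaluated on a Maurer--Cartan form is familiar from hidden local symmetry \cite{BKY}. Here that form is forced by the field equations. When $D\geq N$, statement (A) follows from Simons' theorem \cite{Simons}, and its new content is that six directions suffice for every simple algebra of rank at least two. It is similar in spirit to the result of Mostow and Shnider \cite{MS} that a generic connection is determined algebraically through the Bianchi identity.

Regularity is generic among the values of $h$, but we do not claim that regular solutions are dense among all solutions. Irregular ones exist, such as the massive waves with values in a Cartan subalgebra, and we have not classified them. The results are classical. By the second half of (A), the method gives nothing for $D\le5$ or for $SU(2)$.

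In summary, we have replaced the linear analysis of the topologically massive nonabelian BF model by an exact one, for regular fields in every dimension $D\ge6$ and every compact simple group of rank at least two. The constraint enforced by the auxiliary $(D-3)$-form turns the connection and the dual field strength into a flat Cartan connection. The resulting theory is a Skyrme model on a symmetric space, and the vector mass survives only when the Freedman--Townsend vertex is added with coupling $1/m$.

\begin{thebibliography}{99}
\bibitem{abelian} E. Cremmer and J. Scherk, Nucl. Phys. B72 (1974) 117; T. J. Allen, M. J. Bowick and A. Lahiri, Mod. Phys. Lett. A6 (1991) 559.
\bibitem{HL} A. Lahiri, hep-th/9301060; Phys. Rev. D55 (1997) 5045; D. S. Hwang and C. Y. Lee, J. Math. Phys. 38 (1997) 30.
\bibitem{TB} J. Thierry-Mieg and L. Baulieu, Nucl. Phys. B228 (1983) 259.
\bibitem{LA} R. R. Landim and C. A. S. Almeida, \emph{Topologically massive nonabelian BF models in arbitrary space-time dimensions}, hep-th/0010050.
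\bibitem{nogo} M. Henneaux, V. E. R. Lemes, C. A. G. Sasaki, S. P. Sorella, O. S. Ventura and L. C. Q. Vilar, \emph{A no-go theorem for the nonabelian topological mass mechanism in four dimensions}, hep-th/9707129.
\bibitem{HLS} E. Harikumar, A. Lahiri and M. Sivakumar, \emph{Topologically massive non-Abelian gauge theories: constraints and deformations}, hep-th/0102013.
\bibitem{FT} D. Z. Freedman and P. K. Townsend, Nucl. Phys. B177 (1981) 282; see also S. C. Anco, math-ph/0209051.
\bibitem{SS} A. Smailagic and E. Spallucci, hep-th/9911089; Phys. Lett. B489 (2000) 435.
\bibitem{Deg} S. Deguchi, \emph{A universal Lagrangian for massive Yang--Mills theories without Higgs bosons}, hep-th/9903135.
\bibitem{Simons} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. Math. 76 (1962) 213.
\bibitem{Skyrme} T. H. R. Skyrme, Proc. Roy. Soc. Lond. A260 (1961) 127.
\bibitem{Lah} A. Lahiri, \emph{Local symmetries of the non-Abelian two-form}, hep-th/0109220.
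\bibitem{BKY} M. Bando, T. Kugo and K. Yamawaki, Phys. Rep. 164 (1988) 217.
\bibitem{MS} M. A. Mostow and S. Shnider, Commun. Math. Phys. 90 (1983) 417.
\end{thebibliography}

\end{document}
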